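\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\srank}{\mathrm{srank}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\begin{center}
{\large \bf Universality of the Lowest Degree Terms\\
of Schur Functions and Schur's $Q$-Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract.} We prove that almost every irreducible
character $\chi^\lambda$ of $S_n$ takes every integer value of
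absolute value at most $\exp(\sqrt n/\log^C n)$, each on at least
$e^{c\sqrt n}$ conjugacy classes with exactly $\rank(\lambda)$
cycles. Up to an explicit power of $2$, almost every spin character
has the same property on the classes with $\srank(\lambda)$ cycles.
Apart from the power of the logarithm, the range of values is best
possible. We also determine, up to a constant factor, the least $n$
for which the character table of $S_n$ contains all integer matrices
of a given size with entries in a given range. In particular, the
least positive integer missing from the table is
$e^{\Theta(\sqrt n)}$.

\noindent \textbf{MSC2020 Subject Classification:} 05E05, 20C30,
20C25, 60C05

\section{Introduction}

The purpose of this paper is to find out which numbers occur as
coefficients in the lowest degree terms of the power sum expansions
of Schur functions and Schur's $Q$-functions. Suitably normalized,
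these coefficients are the values of an ordinary or spin character of
the symmetric group on the classes that have as few cycles as its
support allows. We show that they are universal in two senses. A
single character, chosen at random, takes on these classes all
integer values in an interval of length $\exp(n^{1/2-o(1)})$, up to a
known power of $2$ in the spin case. If the characters may be chosen
as well, then every integer matrix can be obtained, with $n$ of the
least possible order of magnitude.

The power sum expansion of the Schur function $s_\lambda$ records the
irreducible character $\chi^\lambda$, and that of $Q_\lambda$ records
the spin character $\langle\lambda\rangle$, see Schur \cite{schur},
Macdonald \cite{macdonald}, and Hoffman and Humphreys \cite{hh}. Give
each power sum $p_i$ the degree one. Stanley \cite{stanley} proved
that the lowest degree of $s_\lambda$ is the rank of $\lambda$, and
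expressed the terms of this degree as a signed sum. These terms were
studied further by Clifford and Stanley \cite{cs}. Clifford
\cite{clifford} introduced the srank of a strict partition, and his
conjecture that it is the lowest degree of $Q_\lambda$ was proved by
Chen, Dou, Tang and Yang \cite{cdty}. Their proof singles out one
coefficient for which the cancellation in the signed sum can be
controlled. We shall control it for exponentially many coefficients.

The set of values of the characters is not well understood. Adve and
Yong \cite{ay} observed that every integer is a character value of
some symmetric group. They considered the intervals of consecutive
integers in the character table of $S_n$, and the characters
$\chi^{(n-1,1)}$ and $\chi^{(2,1^{n-2})}$ that they use give
intervals of length linear in $n$. Peluse and Soundararajan
\cite{ps1,ps2} proved the conjecture of Miller \cite{miller} that
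almost all entries of the table are divisible by any given prime, and
extended it to prime powers. Hence each fixed nonzero integer fills a
vanishing proportion of the table. From the viewpoint of complexity,
Hepler \cite{hepler} showed that computing a character value is
\#P-hard, and Ikenmeyer, Pak and Panova \cite{ipp} showed that
deciding whether it vanishes is $\mathrm{C}_=\mathrm{P}$-complete.
The idea of encoding a matching problem in a character value comes
from these works, and goes back to the reductions to numerical
partition problems in Garey and Johnson \cite{gj}. In such reductions
the partition $\lambda$ is built for the purpose, and a polynomial
loss in $n$ is harmless.

Our first result, Theorem \ref{matrix}, loses only a constant factor.
For $k\le l$, the character table of $S_n$ contains all $k\times l$
integer matrices with entries of absolute value less than $2^\kappa$
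as soon as $n\ge C(k\kappa+\log l)^2$, and it does not if
$n<c(k\kappa+\log l)^2$. It follows that the longest interval of
consecutive integers in the table has length $e^{\Theta(\sqrt n)}$.

In our main result, Theorem \ref{main}, the character is no longer at
our disposal. For almost every partition $\lambda$ of $n$, and for
every integer $\gamma$ with $|\gamma|\le\exp(\sqrt n/\log^Cn)$, the
equation $\chi^\lambda(\mu)=\gamma$ has at least $e^{c\sqrt n}$
solutions with $\ell(\mu)=\rank(\lambda)$. For almost every strict
partition $\lambda$, with $e$ even parts, the same is true of the
equation $\langle\lambda\rangle(\pi)=2^{\lfloor e/2\rfloor}\gamma$
with $\ell(\pi)=\srank(\lambda)$. We find a configuration that
computes $\gamma$ among a small fraction of the Frobenius coordinates
of $\lambda$, and then choose the other cycle lengths so that the
remaining coordinates cannot interfere with it.

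Since $S_n$ has $e^{O(\sqrt n)}$ classes, the number of solutions is
optimal up to the constant $c$, and the range of $\gamma$ is optimal
up to the power of $\log n$. We do not know whether this power can be
removed. The classes that we construct are special, and our results
do not determine the proportion of zeros in the table, for which see
\cite{ps3}.

\section{Lowest degree terms and numerical matchings}

We follow \cite{macdonald} for partitions and symmetric functions.
The numbers of partitions and of strict partitions of $n$ are denoted
by $p(n)$ and $q(n)$. We shall use the estimates of Hardy and
Ramanujan \cite{hr},
\begin{equation}\label{HR}
p(n)\asymp n^{-1}e^{\pi\sqrt{2n/3}},\qquad
q(n)\asymp n^{-3/4}e^{\pi\sqrt{n/3}}.
\end{equation}
For a finite set $A$ of integers, $\Sigma A$ is the sum of its
elements.

Let $A,B,K$ be sets of integers, each of size $r$. A \emph{numerical
matching} of $(A,B,K)$ is a bijection $\tau\colon A\to B$ such that
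$\{a+\tau(a):a\in A\}=K$. Listing $A$ and $B$ in increasing order, we
may regard $\tau$ as a permutation. Put
$$D(A,B,K)=\sum_\tau\sgn(\tau),$$
summed over all numerical matchings. This is the coefficient of
$\prod_{c\in K}t_c$ in $\det(t_{a+b})_{a\in A,\,b\in B}$, where the
$t_c$ are indeterminates. The following lemma is a form of
\cite[Theorem 5.2]{stanley}.

\begin{lem}\label{linear}
Let $A$ and $B$ be the sets of arm lengths and leg lengths of the
diagonal squares of $\lambda$, so that $|A|=|B|=\rank(\lambda)$. Let
$K$ be a set of $\rank(\lambda)$ nonnegative integers with
$\Sigma K=\Sigma A+\Sigma B$, and let $\mu$ have the parts $c+1$,
$c\in K$. Then
$$\chi^\lambda(\mu)=(-1)^{\Sigma B}D(A,B,K).$$
\end{lem}

\pf By Giambelli's formula, $s_\lambda=\det(s_{(a|b)})$. The lowest
term of the hook function $s_{(a|b)}$ is $(-1)^bp_{a+b+1}/(a+b+1)$.
Since the parts of $\mu$ are distinct, the coefficient of $p_\mu$ in
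$s_\lambda$ is $\chi^\lambda(\mu)/\prod_i\mu_i$. Comparing
coefficients gives the formula. \qed

For spin characters we use the rule of Morris \cite{morris}, see also
\cite{hh}. Let $\lambda$ be strict, and let $\varepsilon(\lambda)$ be
$0$ or $1$ according as $\lambda$ has an even or odd number of even
parts. For odd $k$ there are three ways to remove a $k$-bar from
$\lambda$:
\begin{itemize}
\item[(1)] replace a part $\lambda_i>k$ by $\lambda_i-k$, provided
that the latter is not a part, with weight
$\pm2^{1-\varepsilon(\lambda)}$;
\item[(2)] delete a part equal to $k$, with weight $\pm1$;
\item[(3)] delete two parts $\lambda_i,\lambda_j$ with $i<j$ and
$\lambda_i+\lambda_j=k$, with weight
$(-1)^{j-i+\lambda_i}2^{1-\varepsilon(\lambda)}$.
\end{itemize}
The signs for Types 1 and 2 will not be needed. If $\pi$ is a
partition of $|\lambda|$ into odd parts, listed in any fixed order,
then $\langle\lambda\rangle(\pi)$ is the sum of the products of the
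weights over all ways of removing successively bars of these lengths.
If $\lambda$ has $o$ odd parts and $e$ even parts, then by
\cite[Theorem 4.1]{clifford},
\begin{equation}\label{srank}
\srank(\lambda)=\max\bigl(o,\ e+(\ell(\lambda)\bmod 2)\bigr).
\end{equation}

\begin{lem}\label{spin}
Let $r=\min(o,e)$. Write the $r$ largest odd parts of $\lambda$ as
$2a+1$, $a\in A$, and the $r$ largest even parts as $2b+2$, $b\in B$.
There is a partition $\pi^\circ$ into odd parts, depending only on
$\lambda$, with the following property. Let $K$ be a set of $r$
nonnegative integers with $\Sigma K=\Sigma A+\Sigma B$, and let $\pi$
consist of the parts $2c+3$, $c\in K$, and those of $\pi^\circ$. Then
$\ell(\pi)=\srank(\lambda)$ and
$$\langle\lambda\rangle(\pi)=\pm2^{\lfloor e/2\rfloor}D(A,B,K),$$
where the sign depends only on $\lambda$.
\end{lem}

\pf The other parts of $\lambda$ form a strict partition $\nu$ whose
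parts have the same parity. If they are odd, let $\pi^\circ=\nu$. If
they are even, append a zero to $\nu$ when its length is odd, and let
$\pi^\circ$ have the parts $\nu_1-1,\nu_2+1,\nu_3-1,\nu_4+1,\ldots$.
In both cases there is exactly one way to remove these bars from
$\nu$ in the order listed. In the first case all the bars are of Type
2. In the second case the first bar replaces $\nu_1$ by $1$, the next
one deletes this part together with $\nu_2$, and so on. Formula
\eqref{srank} gives $\ell(\pi)=\srank(\lambda)$.

Now remove the $r$ bars of lengths $2c+3$ from $\lambda$ first.
Suppose that they meet $o'$ rows of $\lambda$ of odd length and $e'$
rows of even length, and that exactly $t$ of the bars meet two rows
not met before. Each of these $t$ bars takes one odd and one even
row, so $o',e'\ge t$ and $o'+e'\le r+t$. Hence $o',e'\le r$. But the
total length of the bars is that of the $r$ longest odd rows and the
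$r$ longest even rows. So the bars exhaust precisely these rows, and
$t=r$. Thus the possible removals correspond to the numerical
matchings $\tau$ of $(A,B,K)$, and each of them leaves $\nu$.

To compare the signs, associate with $\lambda$ the product
$\theta_{\lambda_1}\theta_{\lambda_2}\cdots$ of anticommuting
variables, and let $\partial_k$ be the left derivative with respect
to $\theta_k$. Whichever of the parts $2a+1$ and $2b+2$ is larger,
the sign $(-1)^{j-i+\lambda_i}$ for deleting them is the sign
produced by $\partial_{2b+2}\partial_{2a+1}$. The product of these
operators over the pairs $(a,\tau(a))$ is $\sgn(\tau)$ times an
operator independent of $\tau$. Finally, each bar of Type 1 or 3 used
above lowers the number of even parts by one, and contributes a
factor $2$ exactly when this number was even. These factors multiply
to $2^{\lfloor e/2\rfloor}$. \qed

For example, let $A=B=\{0,1,4\}$ and $K=\{1,4,5\}$. There are two
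numerical matchings, and both are $3$-cycles. Hence
$$\chi^{(5,3,3,1,1)}(6,5,2)=-2,\qquad
\langle10,9,4,3,2,1\rangle(13,11,5)=\pm4.$$

The next two lemmas say that if one numerical matching nearly
preserves the order, then so do all the others.

\begin{lem}\label{factor}
Suppose that $(A_1,B_1,K_1)$ and $(A_2,B_2,K_2)$ both have numerical
matchings, and that $\max A_1<\min A_2$ and $\max B_1<\min B_2$. Then
$\max K_1<\min K_2$, and every numerical matching of
$(A_1\cup A_2,B_1\cup B_2,K_1\cup K_2)$ is a union of numerical
matchings of the two triples. In particular, $D$ is multiplicative
for such unions.
\end{lem}

\pf The first assertion is clear. The elements paired to give the
sums in $K_1$ have total $\Sigma A_1+\Sigma B_1$. This is the least
possible total, and only $A_1$ and $B_1$ attain it. \qed

For $A_0\subseteq A$, the \emph{excess} $\ex(A_0)$ is $\Sigma A_0$
minus the sum of the $|A_0|$ smallest elements of $A$. We call
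$(P,Q)$ a \emph{$\sigma$-cut} of $(A,B,K)$ if there are a numerical
matching $\tau_0$ and sets $A_0\subseteq A$, $B_0=\tau_0(A_0)$ such
that $\ex(A_0)+\ex(B_0)\le\sigma$ and
\begin{align*}
A_0&\subseteq(-\infty,P+\sigma],& A\setminus A_0&\subseteq[P-\sigma,\infty),\\
B_0&\subseteq(-\infty,Q+\sigma],& B\setminus B_0&\subseteq[Q-\sigma,\infty).
\end{align*}

\begin{lem}\label{cut}
Let $(P,Q)$ be a $\sigma$-cut, and let $\tau$ be any numerical
matching. For each $a\in A$, either $a\le P+2\sigma$ and
$\tau(a)\le Q+2\sigma$, or $a\ge P-2\sigma$ and
$\tau(a)\ge Q-2\sigma$.
\end{lem}

\pf Let $a_1<\cdots<a_r$ be the elements of $A$ and let $i=|A_0|$. We
may assume that $0<i<r$. Let $A_1$ and $B_1$ consist of the elements
that $\tau$ pairs to give the $i$ smallest members of $K$. Then
$\Sigma A_1+\Sigma B_1\le\Sigma A_0+\Sigma B_0$, so that $A_1$ and
$B_1$ have excess at most $\sigma$. If $a\in A_1$, then
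$\Sigma(A_1\setminus\{a\})\ge a_1+\cdots+a_{i-1}$, whence
$a\le a_i+\sigma\le P+2\sigma$. If $a\notin A_1$, then
$\Sigma(A_1\cup\{a\})\ge a_1+\cdots+a_{i+1}$, whence
$a\ge a_{i+1}-\sigma\ge P-2\sigma$. The same argument applies to
$B_1=\tau(A_1)$. \qed

\section{Signed graphs and their labels}\label{graphs}

In this section we express a signed count of matchings in a graph as
a signed count of numerical matchings, with linear forms in place of
integers.

A \emph{layered graph} $\Gamma$ is a finite simple graph in which
each vertex $v$ has a \emph{level} $h(v)\in\{0,1,2,\ldots\}$, and
each edge joins two consecutive levels and has a sign $\pm1$. Its
\emph{width} is the largest number of vertices on one level. Let
$M(\Gamma)$ be the sum, over all sets of pairwise disjoint edges
including the empty set, of the product of the signs.

A \emph{network} is a directed graph with levels whose arcs are
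signed and go from one level to the next, with a distinguished source
and a distinguished sink. The other nodes are called inner. The
\emph{value} of a network is the sum of the signs of the paths from
the source to the sink, the sign of a path being the product of the
signs of its arcs. We turn a network $\cN$ into a layered graph
$\Gamma(\cN)$ by the usual splitting of nodes, compare Valiant
\cite{valiant}. An inner node $x$ on level $h$ becomes two vertices
$x^-,x^+$ on levels $2h,2h+1$, joined by a positive edge. The source
gives only a vertex $x^+$, and the sink only a vertex $x^-$. An arc
from $x$ to $y$ becomes an edge $x^+y^-$ of the same sign. Finally,
to each of these vertices we attach a negative pendant edge leading
to the next level. The width is at most doubled.

\begin{lem}\label{network}
The value of $\cN$ is $M(\Gamma(\cN))$. If $x^-$ and $x^+$ are
deleted for each $x$ in a set of inner nodes, then $M$ becomes the
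value of $\cN$ with these nodes deleted.
\end{lem}

\pf Fix the nonpendant edges of a matching and sum over the pendant
ones. A vertex $x^\pm$ that is still uncovered contributes the factor
$1-1=0$. So only the perfect matchings of the vertices $x^\pm$ count.
Since $\cN$ has no directed cycles, the arcs used by such a matching
form a path from the source to the sink, and the nodes off this path
use their edges $x^-x^+$. This is a sign-preserving bijection. Deleted
vertices leave only isolated vertices behind, which do not affect
$M$. \qed

For $\kappa\ge1$ we define a network $\cN_\kappa$ of width at most
$5$, in which subscripts denote levels. It has a directed path
$o_0,o_1,\ldots,o_{\kappa-1}$ starting at the source, \emph{digit
nodes} $\delta_j^+,\delta_j^-$ for $1\le j\le\kappa$, nodes
$t_j,t_j'$ for $2\le j\le\kappa$, and the sink on level $\kappa+1$.
There is an arc of sign $\pm1$ from $o_{j-1}$ to $\delta_j^\pm$. Each
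of $\delta_j^+,\delta_j^-,t_j,t_j'$ has arcs to both $t_{j+1}$ and
$t'_{j+1}$ if $j<\kappa$, and an arc to the sink if $j=\kappa$. All
arcs other than those entering the $\delta_j^-$ are positive. The
paths through $\delta_j^\pm$ contribute $\pm2^{\kappa-j}$. So we can
give $\cN_\kappa$ any integer value $\gamma$ with $|\gamma|<2^\kappa$
by deleting digit nodes.

We now label an arbitrary layered graph $\Gamma$. Let $U$ be a set of
its vertices, possibly empty. For each $v\in U$ add a new isolated
vertex $v'$ on the level of $v$, and call $vv'$ an \emph{auxiliary
edge}; it is not an edge of $\Gamma$. Take indeterminates $x_v,y_v$
for every vertex, including the new ones, and $z_e$ for every
negative edge $e$. For an edge $e=uv$ of $\Gamma$ with $h(v)=h(u)+1$,
put $\alpha=x_v-x_u$, $\beta=y_v-y_u$ and $z=z_e$. Define pairs
$(f_j,g_j)$, $1\le j\le d$, by adding $(x_u,y_u)$ to
\begin{align*}
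&(0,0),\ (\alpha,\beta),\ (\alpha+\beta,-\alpha)
&&\mbox{if $e$ is positive},\\
&(0,0),\ (\alpha,\beta),\ (\alpha+z,\beta-\alpha-z),\
(\alpha+\beta,-\alpha-z)&&\mbox{if $e$ is negative}.
\end{align*}
Thus $d=3$ or $4$, and the sign of $e$ is $(-1)^{d-1}$.

The \emph{base pairs} are the pairs $(x_v,y_v)$, which have level
$h(v)$, and the pairs $(f_j,g_j)$ with $j\ge3$, which have the level
of the lower end of $e$. Let $\cA$, $\cB$ and $\cK$ be the sets of
first entries, second entries and sums of the base pairs. For
$S\subseteq U$, let $\cK_S$ be obtained from $\cK$ by replacing
$x_v+y_v$ and $x_{v'}+y_{v'}$ with $x_v+y_{v'}$ and $x_{v'}+y_v$ for
all $v\in S$. The new sums also have level $h(v)$. Put
$\cK^*=\cK\cup\cK_U$. The members of the three families $\cA$, $\cB$
and $\cK^*$ are called \emph{labels}.

The labels $f_j$, $g_j$, $f_j+g_j$ with $j\ge3$ are said to be
\emph{private} to $e$, and $x_v+y_{v'}$, $x_{v'}+y_v$ are private to
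$vv'$. Say that a form \emph{involves} the vertex $v$ if it contains
$x_v$ or $y_v$. From the definitions we see that
\begin{equation}\label{private}
\mbox{a label private to $e$ contains $z_e$ or involves both ends of $e$.}
\end{equation}
In particular, the labels listed in each family are distinct.

\begin{lem}\label{identities}
The only identities $f+g=\psi$ with $f\in\cA$, $g\in\cB$ and
$\psi\in\cK^*$ are those in which $(f,g)$ is
\begin{itemize}
\item[(1)] a base pair;
\item[(2)] a shifted pair $(f_j,g_{j+1})$ of an edge, in which case
$\psi=f_{j+2}+g_{j+2}$, with subscripts modulo $d$;
\item[(3)] one of the pairs $(x_v,y_{v'})$, $(x_{v'},y_v)$ with
$v\in U$.
\end{itemize}
\end{lem}

\pf If none of $f,g,\psi$ is private, then $(f,g)=(x_v,y_v)$ for some
$v$. Suppose that one of them is private to an edge $e=uv$, possibly
auxiliary. Call a label \emph{local} if it contains only
indeterminates of $u$, $v$ and $e$. By \eqref{private}, the local
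labels are those of $u$ and $v$ and those private to $e$.

Assume that neither of the other two labels is local. Then they do
not contain $z_e$, so the first label does not contain $z_e$ either,
and it involves both $u$ and $v$. A nonlocal label involving $u$ is
private to another edge at $u$ and does not involve $v$. Hence the
other two labels are private to edges $ut$ and $vt'$. Since $\Gamma$
is bipartite and the auxiliary edges are pendant, there are no
triangles, and $t\ne t'$. By \eqref{private}, the label private to
$ut$ has an indeterminate that occurs in neither of the other two.
This is a contradiction.

So two of the labels are local, and therefore all three are. For an
auxiliary edge the assertion is now clear. For a positive edge and a
negative edge, the sums $f_i+g_j-x_u-y_u$ form the matrices
$$
\begin{pmatrix}
0&\beta&-\alpha\\
\alpha&\alpha+\beta&0\\
\alpha+\beta&\alpha+2\beta&\beta
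\end{pmatrix}
$$
and
$$
\begin{pmatrix}
0&\beta&\beta-\alpha-z&-\alpha-z\\
\alpha&\alpha+\beta&\beta-z&-z\\
\alpha+z&\alpha+\beta+z&\beta&0\\
\alpha+\beta&\alpha+2\beta&2\beta-z&\beta-z
\end{pmatrix}.
$$
In each of them an entry off the diagonal equals a diagonal entry
exactly as described in (2). \qed

A \emph{formal matching} for $S$ is a bijection
$\tau\colon\cA\to\cB$ such that the forms $f+\tau(f)$ make up
$\cK_S$. We take its sign relative to the bijection given by the base
pairs.

\begin{prop}\label{formal}
The formal matchings for $S$ correspond bijectively to the sets $E$
of pairwise disjoint edges of $\Gamma-S$. The matching corresponding
to $E$ consists of the shifted pairs of the edges in $E$, the pairs
$(x_v,y_{v'})$ and $(x_{v'},y_v)$ for $v\in S$, and base pairs. The
sum of the signs of the formal matchings is $(-1)^{|S|}M(\Gamma-S)$.
\end{prop}

\pf Fix an edge $e$ and $j\ge3$. By Lemma \ref{identities}, each of
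$f_j$, $g_j$ and $f_j+g_j$ occurs in just two identities: that of the
base pair $(f_j,g_j)$, and that of the shifted pair with first
subscript $j$, $j-1$ and $j-2$, respectively. So a formal matching
uses none of these three shifted pairs or all of them, according as
it uses the base pair or not. For $d=4$ the two sets of three pairs
overlap. Hence it uses either none or all of the shifted pairs of
$e$. In the latter case we put $e$ in $E$, and note that these pairs
take up $x_v$, $y_v$ and $x_v+y_v$ for both ends $v$ of $e$. Thus the
edges in $E$ are disjoint and avoid $S$.

The pairs at the vertices of $S$ are forced by the new sums, and all
the remaining labels must be in base pairs. Conversely, every such
$E$ gives a formal matching. Its permutation is a product of a
$d$-cycle for each edge of $E$ and a transposition for each vertex of
$S$, which gives the signs. \qed

\section{Submatrices of character tables}

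To pass from forms to integers, we have to exclude accidental
relations among the values of the labels. Lemma \ref{cut} shows that
only relations between nearby levels matter. For this reason the
values need to grow only linearly with the number of levels.

\begin{lem}\label{values}
Fix $w$, and let $\Gamma$ be a layered graph of width at most $w$
with levels in $[0,H]$, where $H\ge1$. For any $U$, the
indeterminates can be given integer values so that the labels in each
family take distinct positive values of size $O_w(H)$, and so that
the following holds. If $A,B,K_S$ are the sets of values of
$\cA,\cB,\cK_S$, then for all $S\subseteq U$ every numerical matching
of $(A,B,K_S)$ comes from a formal matching.
\end{lem}

\pf We use constants $R$ and $T$, to be chosen in this order in terms
of $w$. Put $P_h=(h+10)T$ for all integers $h$. We shall take
$x_v,y_v\in[P_{h(v)},P_{h(v)}+T)$ and $z_e\in[0,T)$. Then the labels
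of level $h$ in $\cA$ and $\cB$ lie within $5T$ of $P_h$, and those
in $\cK^*$ lie within $10T$ of $2P_h$.

Consider the nonzero forms that are either the difference of two
labels of one family, or of the shape $f+g-\psi$ with $f\in\cA$,
$g\in\cB$, $\psi\in\cK^*$, where in both cases the levels of the
labels differ by at most $R$. Each indeterminate occurs in
$O_{w,R}(1)$ of them. Choose the values one at a time. A form in
which the current indeterminate is the last to be chosen vanishes for
at most one choice. So, for $T$ large, we can make all these forms
nonzero. If $R\ge11$, the values within each family are then
distinct.

Given $S$, let $\tau_0$ be the matching corresponding to
$E=\emptyset$ in Proposition \ref{formal}. It preserves levels. Let
$A_0$ consist of the values of the labels in $\cA$ of level less than
$h$. It contains all elements of $A$ below $P_h-5T$ and none above
$P_h+5T$, and there are $O_w(1)$ elements in between. The same is
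true of $\tau_0(A_0)$ in $B$. Hence $(P_h,P_h)$ is a $\sigma$-cut for
every $h$, with $\sigma=O_w(T)$. By Lemma \ref{cut}, every numerical
matching $\tau$ satisfies $|a-\tau(a)|=O_w(T)$ for all $a$. The
labels with values $a$, $\tau(a)$ and $a+\tau(a)$ therefore have
levels differing by at most a constant that depends only on $w$. If
$R$ exceeds this constant, then the relation among their values must
be an identity of forms. \qed

By the \emph{spin table} we mean the array of the values
$\langle\lambda\rangle(\pi)$, where $\lambda$ is a strict partition
of $n$ and $\pi$ is a partition of $n$ into odd parts. We say that a
matrix \emph{occurs} in a table if it is formed by distinct rows and
distinct columns of the table, taken in some order.

\begin{thm}\label{matrix}
There are absolute constants $c,C>0$ with the following property. Let
$1\le k\le l$, $\kappa\ge1$ and $N=k\kappa+\log l$. Consider the
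$k\times l$ integer matrices $F$ whose entries have absolute value
less than $2^\kappa$.
\begin{itemize}
\item[(1)] If $n\ge CN^2$, then every $F$ occurs in the character
table of $S_n$, using only entries $\chi^\lambda(\mu)$ with
$\ell(\mu)=\rank(\lambda)$.
\item[(2)] If $n\ge CN^2$, then there is an integer $t$ such that
every $2^tF$ occurs in the spin table, using only entries with
$\ell(\pi)=\srank(\lambda)$.
\item[(3)] If $n<cN^2$, then some $F$ does not occur in the character
table, and for each $t$ some $2^tF$ does not occur in the spin table.
\end{itemize}
\end{thm}

\pf Place $k$ copies of $\cN_\kappa$ on disjoint consecutive ranges
of levels. Add two directed paths running alongside them, the first
starting at a new source and the second ending at a new sink. Add an
arc from the first path to the source of each copy, and an arc from
the sink of each copy to the second path. All the new arcs are
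positive. Finally, add $\lceil\log_2l\rceil$ isolated \emph{spare
nodes} on distinct levels. The resulting network $\cN$ has bounded
width and $O(N)$ levels, and its value is the sum of the values of
the copies.

Let $\Gamma=\Gamma(\cN)$. Let $U$ consist of the vertices $x^\pm$ for
the digit nodes and the spare nodes $x$. For $1\le i\le k$, let $W_i$
consist of the vertices $x^\pm$ for the sinks $x$ of all copies but
the $i$-th. Choose values as in Lemma \ref{values}. Let $A^i$ and
$B^i$ be obtained by doubling all elements of $A$ and $B$, and then
replacing $2x_v$ by $2x_v+1$ and $2y_v$ by $2y_v-1$ for each
$v\in W_i$. This preserves the order of the elements, and
$\Sigma A^i+\Sigma B^i$ is independent of $i$.

Let $2K_S$ be the set of doubles of the elements of $K_S$. By parity,
the numerical matchings of $(A^i,B^i,2K_S)$ are those of $(A,B,K_S)$
that pair the altered elements with each other. The shifted pairs of
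an edge include $(f_d,g_1)$ and $(f_2,g_3)$, so they pair a label of
each end with a private label. Since $W_i$ is disjoint from $U$, the
condition therefore says that $E$ avoids $W_i$. We only use sets $S$
that come from sets of nodes, so that $|S|$ is even. Proposition
\ref{formal} then gives
$$D(A^i,B^i,2K_S)=\pm M(\Gamma-S-W_i),$$
with a sign independent of $i$ and $S$. By Lemma \ref{network},
$M(\Gamma-S-W_i)$ is the value of the $i$-th copy after the digit
nodes specified by $S$ have been deleted.

Let $\lambda^i$ be the partition with arm lengths $A^i$ and leg
lengths $B^i$. In the spin case, let $\lambda^i$ have the parts
$2a+1$, $a\in A^i$, and $2b+2$, $b\in B^i$. In either case the
$\lambda^i$ are distinct and have a common size $O(N^2)$. To reach
the size $n$, adjoin new largest elements $a^*$, $b^*$ and $a^*+b^*$
to all the sets $A^i$, $B^i$ and $2K_S$, respectively. In the spin
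case this changes the size by an odd number, and we do it once or
twice according to the parity of $n$. This is possible when $C$ is
large, and by Lemma \ref{factor} it does not change $D$.

By Lemmas \ref{linear} and \ref{spin}, the entry in the row of
$\lambda^i$ and the column given by $S$ is now
$\epsilon_iM(\Gamma-S-W_i)$, times a fixed power of $2$ in the spin
case. The sign $\epsilon_i$ does not depend on $S$. For the $j$-th
column, choose $S$ so that the $i$-th copy has the value
$\epsilon_iF_{ij}$ for every $i$, and use the spare nodes to make the
$l$ sets $S$ distinct. Distinct sets $S$ give distinct sets $K_S$.
This proves (1) and (2).

There are at least $2^{\kappa kl}$ matrices $F$, whereas at most
$p(n)^{k+l}\le p(n)^{2l}$ matrices of this size occur in either
table. So if they all occur, then $k\kappa\log2\le2\log p(n)$, and
also $l\le p(n)$. Now (3) follows from \eqref{HR}. \qed

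\begin{cor}
The least positive integer that is not an entry of the character
table of $S_n$ is $e^{\Theta(\sqrt n)}$, and so is the length of the
longest interval of consecutive integers that are entries.
\end{cor}

\pf Take $k=l=1$ in Theorem \ref{matrix} for the lower bounds. The
upper bounds hold because the table has $p(n)^2$ entries. \qed

\section{The values of a random character}

In this section we carry out the construction of Section \ref{graphs}
inside a given random partition. We use the standard device of
conditioning independent random variables, as in Fristedt
\cite{fristedt}.

Let $X$ and $Y$ be independent random sets of nonnegative integers,
in which each element is present independently of the others. The
odds of $a\in X$ are $e^{-(a+1/2)/L}$, and the odds of $b\in Y$ are
$e^{-(b+\vartheta)/L}$. We consider two cases.
\begin{itemize}
\item[(1)] Let $L=\sqrt{6n}/\pi$ and $\vartheta=1/2$. Condition on
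$X$ and $Y$ being the arm and leg lengths of the diagonal squares of
a partition of $n$.
\item[(2)] Let $L=\sqrt{3n}/\pi$ and $\vartheta=1$. Condition on the
numbers $2a+1$, $a\in X$, and $2b+2$, $b\in Y$, having sum $n$.
\end{itemize}
This gives a uniformly random partition of $n$ in case (1), and a
uniformly random strict partition of $n$ in case (2). In both cases
$X=Y=\emptyset$ has probability at least
$$\exp\Bigl(-2\int_0^\infty\log(1+e^{-t/L})\,dt\Bigr)=e^{-\pi^2L/6}.$$
The conditioning events thus have probability at least
$p(n)e^{-n/L-\pi^2L/6}$ and $q(n)e^{-n/(2L)-\pi^2L/6}$, respectively.
By \eqref{HR}, both are at least a positive constant times $1/n$.
Call a probability or a proportion \emph{negligible} if it is
$O(n^{-t})$ for every fixed $t$. A negligible probability remains
negligible after the conditioning.

Let $J$ be a fixed positive integer, and put
$$m=\lceil\log^2n\rceil,\quad m_0=\lceil m^{3/4}\rceil,\quad
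\rho=m^4,\quad s=m\rho^{J+1},\quad T=s\rho.$$
Let $Z$ be the set of integers in $[L\log\rho,\ L\log\rho+L/2]$. For
large $n$, a point of $Z$ belongs to $X$, and likewise to $Y$, with
probability between $1/(2\rho)$ and $1/\rho$. The length of an
interval will mean the number of integers in it.

\begin{lem}\label{random}
Except with negligible probability, $X$ and $Y$ have the following
properties.
\begin{itemize}
\item[(P1)] Every subinterval of $Z$ of length $t\ge m\rho$ contains
between $t/(4\rho)$ and $2t/\rho$ elements of each of $X$ and $Y$.
For $0.7L/\rho\le i\le0.9L/\rho$, the $i$-th largest elements of $X$
and $Y$ lie in $Z$.

\item[(P2)] Let $I,I'\subseteq Z$ be intervals of length $8m\rho$.
For each $a\in X\cap I$, there are fewer than $m_0$ elements
$b\in Y\cap I'$ for which $a+b$ has a second representation as a sum
of an element of $X\cap I$ and an element of $Y\cap I'$. The same
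holds with $X$ and $Y$ interchanged.

\item[(P3)] Let $I\subseteq Z$ be an interval of length $8m\rho$, and
let $t$ be an integer with $|t|\le n$. Fewer than $m_0$ elements
$a\in X\cap I$ satisfy $a+t\in Y\cap Z$. If $t\ne0$, fewer than $m_0$
elements $b\in Y\cap I$ satisfy $b+t\in Y\cap Z$.

\item[(P4)] Consider any system of at most $J$ conditions of the
kinds $\varphi(\xi)\in X$, $\varphi(\xi)\in Y$ and
$\varphi(\xi)\notin Y$, where $\varphi(\xi)=j\xi+t$ with integers
$0<|j|\le J$ and $|t|\le n$. Suppose that the functions in the first
two kinds map the integers of $[0,T)$ into $Z$, and that no function
occurs in both the second and the third kind. Then more than $J$
integers $\xi\in[0,T)$ satisfy the system.

\item[(P5)] There are at least $L/10$ odd numbers $i<\min(|X|,|Y|)$
for which the gap between the $i$-th and $(i+1)$-st largest elements
of $X$ differs from the corresponding gap in $Y$.
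\end{itemize}
\end{lem}

\pf Each property consists of $n^{O(1)}$ assertions, so it suffices
to treat them one at a time. Property (P1) follows from the Chernoff
bound. For its second part, note that the expected numbers of
elements beyond the two ends of $Z$ are asymptotic to $L/\rho$ and
$e^{-1/2}L/\rho$, and $e^{-1/2}<0.7$.

For (P2) and (P3), consider a graph of maximum degree at most $32m$
whose points are selected independently, each with probability at
most $1/\rho$. Suppose that in a given set of $8m\rho$ points at
least $m_0$ are selected and have a selected neighbour. Form a list
as follows. Take such a point that is not yet listed and append it;
if it has no neighbour in the list, append also one of its selected
neighbours. Stop when the length $j$ of the list is $m_0$ or $m_0+1$.
The entries are distinct selected points. At least half of them are
adjacent to an earlier entry, and the others lie in the given set.
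The expected number of such lists of length $j$ is at most
$$2^j(8m)^{j/2}(32mj/\rho)^{j/2}\le(1024/m)^{j/2},$$
which is negligible. To obtain (P2), condition on a set $X$
satisfying (P1), so that $|X\cap I|\le16m$, and join two points of
$I'$ if they differ by $\pm(a-a')$ for some $a'\ne a$ in $X\cap I$.
To obtain (P3), join points differing by $t$, in two copies of $Z$
for the first assertion and in one copy for the second.

For (P4), discard the $O(1)$ values of $\xi$ at which two distinct
functions of the system agree. From the others we can greedily pick
$\Omega(T)$ values at which the sets of values of the functions are
pairwise disjoint. These are solutions independently, each with
probability at least $(2\rho)^{-J}$. The expected number of solutions
among them is $\Omega(m\rho^2)$, and the Chernoff bound applies.

Finally, $|X|$ and $|Y|$ have means asymptotic to $L\log2$, so they
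exceed $L/2$ except with negligible probability. Condition on $X$ and
reveal $Y$ from the top downwards. Given the $i$ largest elements of
$Y$, equality of the two gaps requires one specified unrevealed point
to be in $Y$, and this has probability at most $1/2$. Applying the
Chernoff bound to the odd numbers $i\le L/2-1$ gives (P5). \qed

The next proposition is the main step. Its proof is deterministic.

\begin{prop}\label{embed}
For every $w$ there is a $J$ such that the following holds for large
$n$. Suppose that $X$ and $Y$ satisfy {\rm(P1)--(P4)}. Put
$H=\lfloor L/(20T)\rfloor$, and let $\Gamma$ be a layered graph of
width at most $w$ with levels in $[H/4,3H/4]$. Then there are a range
of at most $L/(10\rho)$ consecutive indices $i$ and a set $K$ with
the following property. If $A$ and $B$ consist of the $i$-th largest
elements of $X$ and $Y$ for $i$ in this range, then $(A,B,K)$ has a
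numerical matching and $D(A,B,K)=\pm M(\Gamma)$.
\end{prop}

\pf We label $\Gamma$ with $U=\emptyset$. Unless otherwise indicated,
implied constants depend only on $w$. We take a constant $R$ that is
large in terms of these constants, and then $J$ large in terms of $w$
and $R$.

\medskip
\noindent\textbf{Step 1. The sets $A$ and $B$.} Let $N_h$ be the
number of base pairs of level less than $h$. Put $i_h=hs+N_h$ and
$r=i_H$. Each level has $O(1)$ base pairs, so
$s\le i_{h+1}-i_h\le2s$ and $r\le2Hs\le L/(10\rho)$. We take the
range of $r$ indices starting at $\lceil0.7L/\rho\rceil$. By (P1),
$A$ and $B$ are the intersections of $X$ and $Y$ with subintervals of
$Z$. List them as $a_1<\cdots<a_r$ and $b_1<\cdots<b_r$. Put
$P_0=a_1$, $Q_0=b_1$, and $P_h=a_{i_h}$, $Q_h=b_{i_h}$ for
$1\le h\le H$. Then (P1) gives
\begin{equation}\label{spacing}
P_{h+1}-P_h\asymp T,\qquad Q_{h+1}-Q_h\asymp T.
\end{equation}

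\medskip
\noindent\textbf{Step 2. The values of the labels.} We shall take
$$x_v\in[P_{h(v)},P_{h(v)}+T),\quad
y_v\in[Q_{h(v)},Q_{h(v)}+T),\quad z_e\in[0,T).$$
For all such choices, the labels of level $h$ in $\cA$, $\cB$ and
$\cK$ have values $P_h+O(T)$, $Q_h+O(T)$ and $P_h+Q_h+O(T)$,
respectively. In particular, the values of $\cA$ and $\cB$ lie in
$[a_1,a_r]$ and $[b_1,b_r]$.

Let $\cF$ be the set of those forms $\psi-f$ that do not belong to
$\cB$, where $\psi\in\cK$ and $f\in\cA$ have levels differing by at
most $R$. These forms are nonzero, since the coefficients of the
$y_v$ add up to $1$ in $\psi$ and to $0$ in $f$. We require that
\begin{itemize}
\item[(a)] the forms in $\cA$ have values in $X$, those in $\cB$ have
values in $Y$, and those in $\cF$ have values outside $Y$;
\item[(b)] two distinct labels of one family whose levels differ by
at most $R$ have distinct values;
\item[(c)] two distinct forms in $\cB\cup\cF$ with a common
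indeterminate have distinct values.
\end{itemize}
Regard (b) and (c) as the nonvanishing of differences. Then each
requirement concerns one nonzero form with bounded coefficients, and
each indeterminate occurs in $O_R(1)$ of these forms.

Choose the indeterminates one at a time, writing the current one as
the left end of its interval plus $\xi$. Consider the requirements in
which it is the last indeterminate. Those in (a) form a system as in
(P4). Indeed, if a form in $\cB$ and a form in $\cF$ gave the same
function of $\xi$, then their difference would be a nonzero form in
earlier indeterminates with value zero, which (c) has already
excluded. Those in (b) and (c) rule out at most $J$ values of $\xi$.
So (P4) provides an admissible value, and all the requirements can be
met.

By (b) and \eqref{spacing}, the values within each family are
distinct. Let $A'\subseteq A$, $B'\subseteq B$ and $K'$ be the sets
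of values of $\cA$, $\cB$ and $\cK$. Each of these values inherits
the level of its label.

\medskip
\noindent\textbf{Step 3. The remaining elements.} Call the elements
of $A\setminus A'$ and $B\setminus B'$ \emph{free}. Each of these
sets has $Hs$ elements. For $0<h<H$, let $A_h$ consist of the $hs$
smallest free elements of $A$ and the elements of $A'$ of level less
than $h$. Define $B_h$ in the same way. We claim that
\begin{equation}\label{close}
\begin{array}{c}
\mbox{$A_h$ differs from $\{a_1,\ldots,a_{i_h}\}$ in $O(1)$ elements,}\\[2pt]
\mbox{all of them within $O(T)$ of $P_h$,}
\end{array}
\end{equation}
and similarly for $B_h$ and $Q_h$.

For the elements of $A'$ this follows from \eqref{spacing} and Step
2. The two sets in \eqref{close} have the same size, so their free
parts are initial segments of $A\setminus A'$ whose sizes differ by
$O(1)$. A subinterval of $[a_1,a_r]$ of length $T$ contains at least
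$s/4$ elements of $A$ and only $O(1)$ elements of $A'$. Hence
consecutive free elements are at distance at most $T$, and the claim
follows.

Divide the free elements of $A$, in increasing order, into groups of
$m$, and do the same for $B$. The $j$-th group of $A$ and the $j$-th
group of $B$ together form a \emph{block}. Since $m$ divides $s$, the
positions of a group among the free elements lie in one interval
$(hs,(h+1)s]$. We call $h$ the level of the block. By \eqref{close},
the two groups lie within $O(T)$ of $P_h$ and $Q_h$, respectively.
Moreover, each group lies in a subinterval of $Z$ of length $8m\rho$.
Otherwise, by (P1), its span would contain at least $2m-O(1)>m$ free
elements.

\medskip
\noindent\textbf{Step 4. The set $K$.} Let $a$ and $b$ belong to the
two groups of a block of level $h$. Call the pair $(a,b)$ \emph{bad}
if $a+b$ is the sum of another pair in the same block, or if
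\begin{equation}\label{bad}
a+b-a'\in B\quad\mbox{for some $a'\in A'$ of level within $R$ of $h$.}
\end{equation}
There are $O_R(1)$ such elements $a'$. We apply (P2), and (P3) with
$t=a-a'\ne0$ for fixed $a$ and with $t=b-a'$ for fixed $b$. It
follows that each element of the block is in $O_R(m_0)$ bad pairs,
which is less than $m/2$ for large $n$. By Hall's theorem, there is a
bijection between the two groups that uses no bad pair. Choose one
for each block.

Together with the base pairs, these bijections define a bijection
$\tau_0\colon A\to B$. We give each sum $a+\tau_0(a)$ the level $h$
of its block or base pair. It then equals $P_h+Q_h+O(T)$. All these
sums are distinct. Within a block this holds because no pair is bad,
and the sums increase from one block to the next. The sums of the
base pairs are distinct by Step 2. If a sum $a+b$ from a block were
equal to the sum $a'+b'$ of a base pair, then their levels would
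differ by $O(1)$, and \eqref{bad} would hold. Let $K$ be the set of
all the sums. Then $\tau_0$ is a numerical matching of $(A,B,K)$.

\medskip
\noindent\textbf{Step 5. The numerical matchings.} We have
$\tau_0(A_h)=B_h$. So \eqref{close} shows that $(P_h,Q_h)$ is a
$\sigma$-cut for $0<h<H$, with $\sigma=O(T)$. Let $\tau$ be any
numerical matching of $(A,B,K)$, and let $a'\in A'$ have level $h$.
By \eqref{spacing} there is a constant $h_1$ such that
$$P_{h-h_1}+2\sigma<a'<P_{h+h_1}-2\sigma.$$
Applying Lemma \ref{cut} to the cuts at $h-h_1$ and $h+h_1$, we get
$\tau(a')=Q_h+O(T)$. Hence the level of the element $a'+\tau(a')$ of
$K$ is $h+O(1)$, and so is within $R$ of $h$.

This element is not a sum $a+b$ from a block, since then
$a+b-a'=\tau(a')\in B$ and the pair $(a,b)$ would be bad. So it is
the value of a label $\psi\in\cK$. Let $f\in\cA$ have the value $a'$.
The form $\psi-f$ has the value $\tau(a')\in Y$. By (a) it is not in
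$\cF$, and therefore it is in $\cB$. As $|A'|=|B'|=|K'|$, we conclude
that the restriction of $\tau$ to $A'$ is a formal matching, and that
it uses all of $B'$ and $K'$.

The free elements are thus matched with each other, using the sums
from the blocks. By Lemma \ref{factor}, $\tau$ preserves each block
and uses on it the same sums as $\tau_0$. Each of these sums has only
one representation in the block, so $\tau=\tau_0$ on the free
elements. Conversely, every formal matching extends in this way to a
numerical matching. By Proposition \ref{formal},
$D(A,B,K)=\sgn(\tau_0)M(\Gamma)$. \qed

We can now prove the main theorem.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following holds.
\begin{itemize}
\item[(1)] For all but a negligible proportion of the partitions
$\lambda$ of $n$, and for every integer $\gamma$ with
$|\gamma|\le\exp(\sqrt n/\log^Cn)$, there are at least
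$e^{c\sqrt n}$ partitions $\mu$ of $n$ such that
$$\ell(\mu)=\rank(\lambda)\quad\mbox{and}\quad
\chi^\lambda(\mu)=\gamma.$$
\item[(2)] For all but a negligible proportion of the strict
partitions $\lambda$ of $n$, and for every such $\gamma$, there are
at least $e^{c\sqrt n}$ partitions $\pi$ of $n$ into odd parts such
that
$$\ell(\pi)=\srank(\lambda)\quad\mbox{and}\quad
\langle\lambda\rangle(\pi)=2^{\lfloor e(\lambda)/2\rfloor}\gamma,$$
where $e(\lambda)$ is the number of even parts of $\lambda$.
\end{itemize}
The exceptional sets do not depend on $\gamma$.
\end{thm}

\pf Take $J$ from Proposition \ref{embed} for $w=10$. By Lemma
\ref{random} we may assume that the sets $X,Y$ belonging to $\lambda$
satisfy (P1)--(P5). Since $T$ is at most a fixed power of $\log n$,
we can choose $C$ so that $\sqrt n/\log^Cn=o(H)$. Given $\gamma$,
apply Lemma \ref{network} to $\cN_\kappa$ with suitable digit nodes
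deleted, where $\kappa=O(\sqrt n/\log^Cn)$. After a shift of the
levels, we obtain a layered graph $\Gamma$ of width at most $10$,
with levels in $[H/4,3H/4]$ and $M(\Gamma)=\gamma$. Proposition
\ref{embed} gives a range of $o(L)$ indices and a triple with
$D=\pm\gamma$.

For each $i\le\min(|X|,|Y|)$ outside this range, pair the $i$-th
largest element of $X$ with the $i$-th largest element of $Y$, and
adjoin these two elements and their sum to the triple. By Lemma
\ref{factor}, we still have $D=\pm\gamma$. The sets $A$ and $B$ are
now those of Lemma \ref{linear} in case (1), and those of Lemma
\ref{spin} in case (2).

By (P5), there are at least $L/20$ disjoint pairs of consecutive
indices outside the range for which the corresponding elements $a>a'$
of $X$ and $b>b'$ of $Y$ satisfy $a+b'\ne a'+b$. For any such pair we
may replace the sums $a+b$ and $a'+b'$ in $K$ by $a+b'$ and $a'+b$.
Since
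$$D(\{a,a'\},\{b,b'\},\{a+b',a'+b\})=-1,$$
Lemma \ref{factor} shows that each replacement changes the sign of
$D$, and that the replacements can be made independently. This gives
at least $2^{L/20}$ distinct sets $K$. By Lemmas \ref{linear} and
\ref{spin}, at least half of them yield the required character value,
on distinct classes with the required number of cycles. \qed

\medskip
The exceptional set in Theorem \ref{main} contains partitions of rank
comparable to $\sqrt n$. For instance, if $\lambda$ is
self-conjugate, then $\chi^\lambda$ vanishes on odd permutations and
splits into two constituents on the alternating group. These
constituents agree except on the cycle type given by the diagonal
hook lengths of $\lambda$. Hence $\chi^\lambda$ is even on all other
classes, and cannot take both of the values $1$ and $-1$.

\end{document}
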